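\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\calX}{\mathcal X}
\newcommand{\calU}{\mathcal U}
\newcommand{\calL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fac}{\mathrm{fac}}
\newcommand{\NE}{N_{\mathrm{Euc}}}
\newcommand{\ND}{N_{\mathrm{dbl}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Coresets Are Optimal Additive Summaries for $(k,z)$-Clustering}
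\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset replaces a dataset by a few items, each of which pays for its nearest center. For Euclidean $(k,z)$-clustering, the optimal size of a weighted subset was recently shown to be
\[
\widetilde\Theta\Bigl(\min\bigl\{k^{\frac{2z+2}{z+2}}\eps^{-2},\,k\eps^{-z-2}\bigr\}\Bigr).
\]
For $k$-median and $k$-means the same holds for nonnegatively weighted points at arbitrary locations. We show that this bound does not depend on the items being points at all.

We consider \emph{additive summaries}, in which each item ranks the possible centers in any way and pays any real function of the best rank in the query. We prove the same lower bound, up to polylogarithmic factors, when payments increase with rank. Hence no facility-location instance with substantially fewer clients, whatever its connection costs, approximates the clustering cost. We also prove it for Euclidean points with arbitrary signed, unbounded weights. For summaries with no structure beyond polynomially bounded payments, we obtain the same bound with an arbitrarily small loss in the exponent. For $\eps\ge k^{-1/(z+2)}$ no assumption on the summary is needed. In doubling metrics we obtain the corresponding tight bound, which in particular allows new points to be added to the space.

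The main tool is an inequality that converts uniform error into nuclear-norm error. It combines Pisier's $K$-convexity argument with the matrix Khintchine inequality.
\end{abstract}

\section{Introduction}

We ask how far an instance of $(k,z)$-clustering can be shrunk, for a fixed real exponent $z\ge1$.\footnote{Implicit constants may depend on $z$ and on any other parameter declared fixed. Tildes hide powers of $\log(2k/\eps)$, and of $\log(2kD/\eps)$ in doubling metrics. Logarithms are binary.}

\paragraph{$(k,z)$-clustering.}
Let $X$ be a finite subset of a metric space $(\calX,d)$. A \emph{query} is a set $C\subseteq\calX$ with $1\le|C|\le k$, and its cost is
\[
\cost_z(X,C)=\sum_{p\in X}d^z(p,C),\qquad d(p,C)=\min_{c\in C}d(p,c).
\]
Minimizing this cost is $k$-median for $z=1$ and $k$-means for $z=2$.

\paragraph{Coresets and additive summaries.}
In its narrowest sense, an $\eps$-coreset is a nonnegatively weighted subset of $X$ that preserves the cost of every query within a factor $1\pm\eps$. Many constructions output something more general. They use points outside the input and additive offsets~\cite{FSS20}, an appended coordinate~\cite{SW18}, or negative weights~\cite{FL11}. One may also map the centers to another space by a terminal embedding~\cite{NN19} and measure costs there. In each case the output is a sum over items, and each item looks only at its best center. We take this as the definition.

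\begin{definition}[Additive summary]\label{def:summary}
An additive summary of size $N$ consists of functions $f_s:\calX\to\R$ and $h_s:\R\to\R$ for $s\in[N]$. Its value on a query is
\[
F(C)=\sum_{s=1}^N h_s\bigl(f_s(C)\bigr),\qquad f_s(C)=\min_{c\in C}f_s(c).
\]
It is an \emph{$\eps$-summary} of $X$ if $|F(C)-\cost_z(X,C)|\le\eps\,\cost_z(X,C)$ for every query $C$. We call it
\begin{itemize}
\item \emph{monotone} if every $h_s$ is nondecreasing;
\item \emph{radial} if $\calX=\R^d$, each $f_s$ is the distance to a point $y_s$ of some $\R^{d'}\supseteq\R^d$, and each $h_s$ is Borel and bounded on bounded sets;
\item \emph{$W$-bounded} if $|h_s(f_s(C))|\le W\cost_z(X,C)$ for every $s$ and every query $C$.
\end{itemize}
\end{definition}

A monotone summary is an arbitrary facility-location instance with $N$ clients on the same candidate centers. Client $s$ has connection cost $h_s\circ f_s$, which need not be metric, continuous or finitely describable. A radial summary allows synthetic points with weights of either sign and any magnitude. These summaries can be much stronger than coresets. For $k=1$, the single client with connection cost $c\mapsto\cost_z(X,\{c\})$ is exact in every metric space.

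\paragraph{Known sizes.}
Put
\[
\NE=\min\bigl\{k^{\frac{2z+2}{z+2}}\eps^{-2},\,k\eps^{-z-2}\bigr\}.
\]
Importance sampling gives Euclidean coresets of size $\widetilde O(\NE)$~\cite{CLSS22,CLSSS22,HLW24}. Cohen-Addad, Larsen, Saulpic and Schwiegelshohn~\cite{CLSS22} proved an $\Omega(k\eps^{-2})$ lower bound for positively weighted points at arbitrary locations, with an offset, and conjectured that it is tight. Huang, Li and Wu~\cite{HLW24} refuted this for subsets, and Hu, Huang, Li and Xu~\cite{HHLX26} proved $\widetilde\Omega(\NE)$ for subsets and all parameters. The logarithmic loss was reduced in~\cite{HLW26}. Independently, Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} proved the tight bound for $k$-median and $k$-means, allowing nonnegatively weighted points anywhere in Euclidean space. That is the strongest earlier result in our direction.

These theorems constrain one kind of item, namely a positive mass at a point. They leave open whether some other kind attains the conjectured size.

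\begin{quote}
\textbf{Problem 1.} \emph{Can negative weights, nonlinear embeddings or non-metric clients reduce Euclidean $(k,z)$-clustering to $\widetilde O(k\eps^{-2})$ items, or to polynomially fewer items than sampling gives?}
\end{quote}

In metrics of doubling dimension $D\gtrsim\log(k/\eps)$, the optimal size of a subset coreset for small $\eps$ is $\widetilde\Theta(\ND)$~\cite{CSS21,CLSS22,HHLX26}, where
\[
\ND=\begin{cases}kD\eps^{-2},&1\le z\le2,\\ kD\min\{k^{1-2/z}\eps^{-2},\,\eps^{-z}\},&z\ge2.\end{cases}
\]
The hard instances are finite spaces chosen by the adversary. An algorithm is free to invent new points and prescribe their distances.

\begin{quote}
\textbf{Problem 2.} \emph{Does $\ND$ remain optimal when the summary may leave the given metric space?}
\end{quote}

\subsection{Our Contributions}

Sampling remains optimal in all of these settings. Table~\ref{tab:bounds} lists the Euclidean bounds.

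\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
\textbf{Items} & \textbf{Payments} & \textbf{Lower bound} & \textbf{Reference}\\
\hline
input points & nonnegative weights & $\widetilde\Omega(\NE)$ & \cite{HHLX26}\\
Euclidean points & nonnegative weights & $\widetilde\Omega(\NE)$, $z=1,2$ & \cite{PSS26}\\
\hline
arbitrary & monotone & $\widetilde\Omega(\NE)$ & Theorem~\ref{thm:euc}(a)\\
Euclidean points & signed, unbounded & $\widetilde\Omega(\NE)$ & Theorem~\ref{thm:euc}(b)\\
arbitrary & polynomially bounded & $\Omega(\NE^{1-\eta})$ & Theorem~\ref{thm:euc}(c)\\
arbitrary & arbitrary & $\widetilde\Omega(\NE)$, $\eps\ge k^{-1/(z+2)}$ & Theorem~\ref{thm:euc}(d)\\
\hline
\end{tabular}
\caption{Euclidean lower bounds. Sampling gives size $\widetilde O(\NE)$ in every row.}
\label{tab:bounds}
\end{table}

\begin{theorem}[Euclidean lower bound for additive summaries]\label{thm:euc}
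Fix $z\ge1$ and let $0<\eps<1$. For each of the following statements there is a finite unweighted Euclidean dataset for which it holds.
\begin{enumerate}
\item[(a)] If $k\ge2$, every monotone $\eps$-summary has size $\widetilde\Omega(\NE)$.
\item[(b)] If $k\ge3$, every radial $\eps$-summary has size $\widetilde\Omega(\NE)$.
\item[(c)] Fix $\beta>0$ and $0<\eta<1$. If $k\ge k_0(\beta,\eta)$, every $(k/\eps)^\beta$-bounded $\eps$-summary has size $\Omega(\NE^{1-\eta})$.
\item[(d)] If $k\ge2$ and $\eps\ge k^{-1/(z+2)}$, every $\eps$-summary has size $\widetilde\Omega(\NE)$.
\end{enumerate}
\end{theorem}

A subset coreset is monotone, radial and $2$-bounded, so the known upper bounds apply to every class.

\begin{corollary}[Optimal size]
For $k\ge3$, the optimal worst-case size of monotone $\eps$-summaries of Euclidean datasets is $\widetilde\Theta(\NE)$. The same holds for radial $\eps$-summaries.
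\end{corollary}

For example, $k$-means with $\eps<k^{-1/4}$ needs $\widetilde\Theta(k^{3/2}\eps^{-2})$ clients, even if each client stores a separate real number for every possible center.

Part (a) is stable under embeddings, since it assumes nothing about where the items live. By Dvoretzky's theorem, $\R^d$ embeds with distortion arbitrarily close to $1$ into any infinite-dimensional normed space $Y$. A nonnegatively weighted $\eps$-coreset of the image, made of any points of $Y$, pulls back to a monotone $2\eps$-summary. Thus, for $k\ge2$ and $\eps<1/2$, such coresets need $\widetilde\Omega(\NE)$ points in \emph{every} infinite-dimensional normed space.

\begin{theorem}[Lower bound in doubling metrics]\label{thm:dbl}
Fix $z\ge1$, $\beta>0$ and $0<\eta<1$. There are constants $C_1,k_0$ such that the following holds whenever $0<\eps<1$, $D\ge1$ and $\min\{D,1/\eps\}\ge\log^{C_1}(2kD/\eps)$. For each statement below there is an unweighted dataset, in a finite metric space of doubling dimension at most $D$, for which it holds.
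\begin{enumerate}
\item[(a)] If $k\ge2$, every monotone $\eps$-summary has size $\widetilde\Omega(\ND)$.
\item[(b)] If $k\ge k_0$, every $(kD/\eps)^\beta$-bounded $\eps$-summary has size $\Omega(\ND^{1-\eta})$.
\end{enumerate}
\end{theorem}

One Euclidean case is not settled here. It concerns $\eps<k^{-1/(z+2)}$ and summaries that are neither monotone, nor radial, nor polynomially bounded. Our logarithmic losses are larger than those known for subsets, and we have not tried to reduce them.

\subsection{Technical Overview}

\paragraph{The hard instance.}
We use a variant of the dataset of~\cite{HHLX26}, which builds on~\cite{HLW24}. It consists of far-apart copies of a set of $M=Gq$ points, arranged in $G$ groups of $q$. A query indexed by $\omega$ serves one copy from a distance and gives point $\alpha$ a cost that encodes a sign $\phi_\alpha(\omega)$. This sign is the product of a free sign for the group and a pseudorandom sign for the point. In units of the cost change caused by one sign, an $\eps$-summary may err by $\delta\approx M/\sqrt q$. The proof in~\cite{HHLX26} aligns the signs with the points that the coreset omits. For a general summary there are no omitted points.

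\paragraph{Why the direct approaches fail.}
Counting bits is of no use, because one item can hold unlimited information. The argument of~\cite{PSS26} shows that most of the coreset's mass lies near the input, and our items have neither mass nor location.

A more promising idea is to query unions of two center sets. This leads to the kernel $\sum_\alpha\phi_\alpha(\omega)\phi_\alpha(\omega')$, which is the $M\times M$ identity in the orthonormal system $(\phi_\alpha)$. A small summary should give a low-rank approximation to it, and perturbed identities have high rank~\cite{Alo09}. However, the usual Frobenius-norm argument tolerates only an error of $\sqrt M$. We must tolerate $M/\sqrt q=\sqrt{GM}$, and $G$ is at least of order $k$.

\paragraph{From uniform error to nuclear norm.}
We recover the factor $\sqrt G$ by using the fact that the error kernel $E$ has a polynomially bounded factorization through Hilbert space. Pisier's $K$-convexity argument~\cite{Pis80} then extracts the part of $E$ that is bilinear in the free signs, at a logarithmic cost. The matrix Khintchine inequality handles the pseudorandom signs. As a result, the matrix of $E$ in the system $(\phi_\alpha)$ has nuclear norm $\widetilde O(\sqrt q\,\delta)$ (Lemma~\ref{lem:nuclear}). An error this small cannot cancel half of the identity.

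\paragraph{Giving each item low rank.}
The kernel $h(\min\{f(\omega),f(\omega')\})$ of a single item can have full rank, and each class of summaries needs its own remedy.

For radial summaries we query three center sets, raise them independently along an unused direction, and take a third mixed derivative. Every item then contributes rank at most one, exactly, so the size of the weights is irrelevant.

For monotone summaries we use $a+b-2\min\{a,b\}=|a-b|$. The summary embeds the cost vectors into $\ell_1^N$. The level sets of each coordinate form a chain, and a chain is well approximated by polylogarithmically many of its members.

For bounded summaries we query $r$ center sets and divide the values of $f_s$ into quantile bins. Unless all $r$ values share a bin, the item ignores one argument. So, outside a rare event, it has small slice rank in the sense of Tao~\cite{Tao16}.

\subsection{Other Related Work}

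\paragraph{Space complexity.}
Zhu, Tian, Huang and Huang~\cite{ZTHH24} bound the number of bits needed to store the clustering cost. Their model allows any decoder and counts bits. Ours fixes an additive decoder and counts items of unlimited description length, so the two are incomparable.

\paragraph{Dimension reduction.}
Theorem~\ref{thm:euc}(a) can be read as a lower bound for nonlinear dimension reduction in $\ell_1$. Known bounds such as that of Brinkman and Charikar~\cite{BC05} concern multiplicative distortion and use many distance scales. A summary guarantees only additive error, so those bounds do not apply.

\section{Optimal Euclidean lower bound}\label{sec:euc}

This section reduces Theorem~\ref{thm:euc} to two propositions about a single copy of the construction. They are proved in Section~\ref{sec:local}. Throughout, $r\ge2$ is a fixed integer, the number of probe sets combined in one query.

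\subsection{Construction of the dataset}\label{sec:dataset}

\paragraph{Levels and signs.}
Let $G,q\ge1$ be integers, $I=[G]\times[q]$ and $M=Gq$. The first coordinate $g(\alpha)$ of $\alpha\in I$ is its \emph{group}. Let $\lambda$ be an integer with $2^\lambda\ge2M$ that exceeds a sufficiently large constant. Put
\[
L=2\lambda^2,\qquad J=L+1,\qquad \delta_r=\frac{M}{\lambda^{4r}\sqrt q}.
\]
Choose words $x_\alpha\in\{0,1\}^L$, $\alpha\in I$, such that every set of at most $2\lambda$ of them is linearly independent over $\mathbb F_2$. This can be done greedily, because each new word has to avoid at most $M^{2\lambda-1}<2^L$ sums of earlier words.

Let $\calU=\{0,1\}^G\times\{0,1\}^L$ and $\Xi=\calU\times\{0,\dots,L\}$, both with the uniform distribution. For $\omega=(\sigma,v)\in\calU$ define
\[
\ell_\alpha(\omega)=\sigma_{g(\alpha)}+\ip{x_\alpha}{v}\in\{0,\dots,L+1\},\qquad
\chi_\alpha(v)=(-1)^{\ip{x_\alpha}{v}},\qquad
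\phi_\alpha(\omega)=(-1)^{\ell_\alpha(\omega)},
\]
where the inner product is over the integers. Each of the families $(\chi_\alpha)$ and $(\phi_\alpha)$ consists of unbiased, $2\lambda$-wise independent signs. In particular, the $\phi_\alpha$ are orthonormal and have mean zero.

\paragraph{The points.}
Let $G=mn$, and identify groups with pairs $(i,j)\in[m]\times[n]$. Let $B=\lceil n^{z/2}\rceil$. We work in
\[
\R^d=\R^n\oplus\R^m\oplus\R^L\oplus\R\oplus\R^{BM+1},
\]
with standard bases $(e_j)$ and $(u_i)$ of the first two summands. For $g(\alpha)=(i,j)$ set
\[
p_\alpha=\sqrt n\,e_j+u_i+\frac{2x_\alpha-(1,\dots,1)}{\sqrt L}.
\]
Thus $\|p_\alpha\|^2=n+2$, and $p_\alpha$ is at distance $\sqrt2$ from the \emph{anchor} $\sqrt n\,e_j$. For $b\in[B]$, translate the points and anchors by $5b\sqrt n$ along the fourth summand. This gives a copy $P_b=\{p_{b,\alpha}:\alpha\in I\}$ with anchor set $A_b$. The dataset is $X=\bigcup_bP_b$, and $|X|=BM$. Write $A=\bigcup_bA_b$ and $A_{-b}=A\setminus A_b$.

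\subsection{A family of query center sets}

Let $e$ be a unit vector in the last summand, and let $\gamma_0=\sqrt n/L$. For $\omega=(\sigma,v)$ and $i\in[m]$ define
\[
c_i(\omega)=\frac{\gamma_0}{2}\Bigl(u_i-\frac1{\sqrt n}\sum_j\sigma_{ij}e_j-\frac{\sqrt L}{2}v\Bigr),\qquad
o_i(\omega)=n+2+\|c_i(\omega)\|^2-\gamma_0\Bigl(1+\frac{\|v\|_1}{2}\Bigr).
\]
We have $\|c_i(\omega)\|^2\le\frac{n}{4L^2}(2+L^2/4)\le n$, and so $o_i(\omega)\le4n$. For real $t\in[-2L,2L]$, the \emph{probe set} $C_b(\omega,t)$ is the translate to copy $b$ of
\[
\Bigl\{c_i(\omega)+\sqrt{10n-\gamma_0t-o_i(\omega)}\;e:\ i\in[m]\Bigr\}.
\]
The radicand is at least $4n$.

\begin{claim}[Pointwise costs]\label{clm:costs}
For all $b,\alpha,\omega$ and $t\in[-2L,2L]$,
\begin{equation}\label{eq:cost}
d^2(p_{b,\alpha},C_b(\omega,t))=10n+\gamma_0(\ell_\alpha(\omega)-t)\in[8n,14n].
\end{equation}
Moreover, every point $y$ orthogonal to $e$ satisfies
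\begin{equation}\label{eq:shift}
d^2(y,C_b(\omega,t))=d^2(y,C_b(\omega,0))-\gamma_0t.
\end{equation}
\end{claim}

\begin{proof}
If $g(\alpha)=(i,j)$, then
\[
-2\ip{p_\alpha}{c_{i'}(\omega)}=\gamma_0\bigl(\one[i'\ne i]-1+\sigma_{i'j}+\ip{x_\alpha}{v}-\|v\|_1/2\bigr).
\]
So the squared distance from $p_{b,\alpha}$ to center $i'$ of the probe set is
\[
10n+\gamma_0\bigl(\one[i'\ne i]+\sigma_{i'j}+\ip{x_\alpha}{v}-t\bigr).
\]
Since $1+\sigma_{i'j}\ge\sigma_{ij}$, the minimum is attained at $i'=i$. This proves~\eqref{eq:cost}. Changing $t$ affects only the $e$-components, and it changes all their squares by the same amount. This proves~\eqref{eq:shift}.
\end{proof}

We now record the properties that the rest of the proof uses. They will also hold in Section~\ref{sec:dbl}. A \emph{profile} is a nondecreasing function $\Psi:\{-L,\dots,L+1\}\to[0,\Lambda]$ with $\Psi(1)-\Psi(0)=1$ and $\Lambda=O(\lambda^2)$.
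\begin{enumerate}
\item[P1.] There are $\gamma>0$, a real number $c_0$ and a profile $\Psi$ such that, for all $b$, $\alpha$ and $(\omega,t)\in\Xi$,
\[
d^z(p_{b,\alpha},C_b(\omega,t))=c_0+\gamma\Psi(\ell_\alpha(\omega)-t).
\]
\end{enumerate}
A nonempty finite set $C$ is \emph{admissible for $b$} if it satisfies the next three conditions, where $d(p,\emptyset)=\infty$.
\begin{enumerate}
\item[P2.] We have $d(p,A_b)\le d(p,C)\le d(p,A_{-b})$ for $p\in P_b$, and $d(p,A_{b'})=d(p,A\cup C)$ for $p\in P_{b'}$ with $b'\ne b$.
\item[P3.] We have $|C|\le k$. If $B\ge2$, then also $|A\cup C|\le k$.
\item[P4.] We have $2\eps\,\cost_z(X,A_{-b}\cup C)\le\gamma\delta_r$.
\end{enumerate}

\begin{claim}[Admissible queries]\label{clm:adm}
Property P1 holds with $\gamma\asymp n^{(z-1)/2}/L$. Suppose that
\begin{equation}\label{eq:conditions}
\eps\sqrt{nq}\le\lambda^{-4r-3},\qquad rm\le k,\qquad\text{and}\quad Bn+rm\le k\ \text{ if }n\ge2.
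\end{equation}
Then every union of $r$ probe sets of copy $b$, with real parameters $t\in[-2L,2L]$, is admissible for $b$.
\end{claim}

\begin{proof}
Let $\Psi_0(x)=(10n+\gamma_0x)^{z/2}$. On $[-2L,3L+1]$ we have $\Psi_0'\asymp n^{(z-1)/2}/L$. Hence P1 holds with $\gamma=\Psi_0(1)-\Psi_0(0)$, $c_0=\Psi_0(-L)$ and $\Psi=(\Psi_0-c_0)/\gamma$.

A data point has squared distance $2$ to its anchor. Its squared distance to a probe set of its own copy lies in $[8n,14n]$, and to anything in another copy it is at least $25n$. This gives P2. Property P3 follows from~\eqref{eq:conditions}, as $B\ge2$ exactly when $n\ge2$. Finally,
\[
2\eps\,\cost_z(X,A_{-b}\cup C)\le2\eps M\bigl((14n)^{z/2}+2^{z/2}B\bigr)
=O(\eps\sqrt n\,L\,\gamma M)=O(\gamma\delta_r/\lambda).
\]
This gives P4 because $\lambda$ is large.
\end{proof}

\subsection{Restricting a summary to one copy}

An abstract item has no location, so it might seem able to serve many copies. Comparing two queries shows that it can serve only one.

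\begin{lemma}[Localization]\label{lem:local}
Let $F$ be an $\eps$-summary of $X$ of size $N$. There are $b\in[B]$, a set $S\subseteq[N]$ with $|S|\le N/B$, a real number $c$ and functions $\tilde h_s$ such that
\begin{equation}\label{eq:local}
\Bigl|c+\sum_{s\in S}\tilde h_s(f_s(C))-\cost_z(P_b,C)\Bigr|\le\gamma\delta_r
\end{equation}
for every $C$ admissible for $b$. If $h_s$ is nondecreasing, or is Borel and bounded on bounded sets, then so is $\tilde h_s$. If $F$ is $W$-bounded, then $|\tilde h_s(f_s(C))|\le\gamma WM/\eps$ for all such $C$.
\end{lemma}

\begin{proof}
If $B=1$, take $F$ itself and apply P4. Otherwise, the sets $S_b=\{s:f_s(A_b)<f_s(A_{-b})\}$ are pairwise disjoint. Choose $b$ with $|S_b|\le N/B$ and let $S=S_b$. For $s\notin S$ we have $f_s(A_{-b}\cup C)=f_s(A\cup C)$. Therefore
\[
F(A_{-b}\cup C)-F(A\cup C)=\sum_{s\in S}\tilde h_s(f_s(C)),
\]
where
\[
\tilde h_s(x)=h_s(\min\{x,f_s(A_{-b})\})-h_s(\min\{x,f_s(A)\}).
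\]
By P2, the same difference of true costs equals $\cost_z(P_b,C)-\cost_z(P_b,A_b)$. Both sets are queries by P3, and each has cost at most $\gamma\delta_r/(2\eps)$ by P4. This proves~\eqref{eq:local}. Since $\delta_r\le M$, it also proves the last assertion.

The function $\tilde h_s$ vanishes for $x\le f_s(A)$ and equals $h_s(\min\{x,f_s(A_{-b})\})-h_s(f_s(A))$ for larger $x$. So it inherits the stated properties of $h_s$.
\end{proof}

\subsection{Local bounds and parameter choice}\label{sec:params}

For a profile $\Psi$ and $\xi_i=(\omega_i,t_i)\in\Xi$, define the normalized cost of one copy by
\[
K(\xi_1,\dots,\xi_r)=\sum_{\alpha\in I}\min_{i\le r}\Psi(\ell_\alpha(\omega_i)-t_i).
\]
A \emph{local summary} of size $N'$ is a function on $\Xi^r$ of the form
\[
H(\xi_1,\dots,\xi_r)=c+\sum_{s=1}^{N'}h_s\Bigl(\min_{i\le r}f_s(\xi_i)\Bigr),\qquad f_s:\Xi\to\R,
\]
that satisfies $|H-K|\le\delta_r$ everywhere. Apply~\eqref{eq:local} to $C=\bigcup_iC_b(\xi_i)$, subtract $Mc_0$ and divide by $\gamma$. By P1, this turns an $\eps$-summary of size $N$ into a local summary of size at most $N/B$.

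\begin{proposition}[Size of a local summary]\label{prop:local}
Let $H$ be a local summary of size $N'$.
\begin{enumerate}
\item[(i)] If $r=2$ and every $h_s$ is nondecreasing, then $N'=\Omega(M/\lambda^7)$.
\item[(ii)] Suppose that $r$ is even and $|h_s(f_s(\xi))|\le W_0$ for all $s,\xi$, where $1\le W_0\le2^{O(\lambda)}$. Then $N'=\Omega\bigl(M\lambda^{-8}(MW_0)^{-2/(r-1)}\bigr)$.
\item[(iii)] If $r=2$, then $N'>G/\lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Radial summaries]\label{prop:radial}
If~\eqref{eq:conditions} holds with $r=3$, then every radial $\eps$-summary of $X$ has size greater than $|X|/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:euc}]
Take $r=2$ in cases (a) and (d), and $r=3$ in case (b). In case (c), take an even $r$ with $2(\beta+5)/(r-1)\le\eta/2$, and put $k_0=r$. In every case $k\ge r$. Let
\[
\lambda=\lceil C_0\log(2k/\eps)\rceil,\qquad \eps_1=\eps\lambda^{4r+3},
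\]
where $C_0$ is a sufficiently large constant.

Suppose first that $\eps_1>1$, so that $\NE\le k\eps^{-z-2}=\widetilde O(k)$. Let $X$ consist of $k$ distinct points. Every $\eps$-summary has $F(X)=0$ and $F(X\setminus\{p\})>0$ for each $p\in X$. Hence each $p$ is the unique minimizer on $X$ of some $f_s$, and $N\ge k$.

Now suppose that $\eps_1\le1$, and set
\[
n=\max\Bigl\{1,\Bigl\lfloor\min\bigl\{(k/4r)^{\frac2{z+2}},\eps_1^{-2}\bigr\}\Bigr\rfloor\Bigr\},\qquad
m=\max\{1,\lfloor k/2r\rfloor\},\qquad q=\lfloor\eps_1^{-2}/n\rfloor .
\]
Then $q\ge1$, $nq\le\eps_1^{-2}$ and $rm\le k$. If $n\ge2$, then $k\ge4r$, so $rm\le k/2$ and $Bn\le2n^{(z+2)/2}\le k/2$. Thus~\eqref{eq:conditions} holds. Also $M\le k\eps^{-2}$, so $2^\lambda\ge2M$. The dataset has size
\[
|X|=BM\asymp k\eps_1^{-2}\min\{k^{\frac z{z+2}},\eps_1^{-z}\}=\widetilde\Omega(\NE).
\]

Part (a) follows from Proposition~\ref{prop:local}(i), and part (b) from Proposition~\ref{prop:radial}. For (c), Lemma~\ref{lem:local} lets us take $W_0=(k/\eps)^\beta M/\eps$. Then $MW_0\le(k/\eps)^{\beta+5}\le\NE^{\beta+5}$. Proposition~\ref{prop:local}(ii) gives $N=\widetilde\Omega(\NE^{1-\eta/2})=\Omega(\NE^{1-\eta})$. For (d), we have $\eps_1^{-2}\le k^{2/(z+2)}$, so $n\asymp\eps_1^{-2}$ and $q=O(1)$. Proposition~\ref{prop:local}(iii) gives $N>BG/\lambda^2=\Omega(|X|/\lambda^2)$.
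\end{proof}

\section{Proofs of the local bounds}\label{sec:local}

\subsection{From uniform error to nuclear norm}

For a kernel $E$ on a product of two finite sets, let $\|E\|_\fac$ be the minimum of $\max_x\|a(x)\|_2\cdot\max_y\|b(y)\|_2$ over all factorizations $E(x,y)=\ip{a(x)}{b(y)}$. This is the factorization norm usually written $\gamma_2$~\cite{LMSS07}. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the operator and nuclear norms of a matrix, and $\ip{\cdot}{\cdot}$ for the trace inner product. For $E:\calU\times\calU\to\R$, define $\widehat E\in\R^{I\times I}$ by
\[
\widehat E_{\alpha\alpha'}=\E_{\omega,\omega'}\bigl[E(\omega,\omega')\phi_\alpha(\omega)\phi_{\alpha'}(\omega')\bigr].
\]

\begin{lemma}[Nuclear-norm inequality]\label{lem:nuclear}
If $|E|\le\delta$ everywhere and $\|E\|_\fac\le2^\tau\delta$ for an integer $\tau\ge1$, then
\[
\|\widehat E\|_*\le18\,\lambda\tau\sqrt q\,\delta .
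\]
\end{lemma}

\begin{proof}
\emph{The free signs.} This step is Pisier's argument~\cite{Pis80}, in the form based on Bernstein's inequality (see~\cite{BM87}). Fix $v,v'$, and identify $\sigma$ with the sign vector $\varsigma=((-1)^{\sigma_g})_g$. We can write $E((\sigma,v),(\sigma',v'))=\ip{a(\varsigma)}{b(\varsigma')}$ with $\max\|a\|_2\max\|b\|_2\le2^\tau\delta$. Put $a_g=\E[\varsigma_ga(\varsigma)]$ and $b_g=\E[\varsigma_gb(\varsigma)]$. Let $E_{v,v'}$ be the $G\times G$ matrix with entries $\ip{a_g}{b_{g'}}$. We claim that
\begin{equation}\label{eq:pisier}
\|E_{v,v'}\|_*\le2\pi\tau\delta.
\end{equation}

Let $U$ be an orthogonal $G\times G$ matrix, and let $y,y'$ be independent standard Gaussian vectors in $\R^G$. For $-1\le x\le1$ define
\[
\Gamma(x)=\E\,\bigl\langle a(\operatorname{sgn}Uy),\,b\bigl(\operatorname{sgn}(xy+\sqrt{1-x^2}\,y')\bigr)\bigr\rangle .
\]
This is an average of values of $E$, so $|\Gamma(x)|\le\delta$. Expand $a(\operatorname{sgn}Uy)$ and $b(\operatorname{sgn}y)$ in the orthonormal Hermite basis, with vector coefficients $\tilde a_\mu$ and $\tilde b_\mu$. Then
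\[
\Gamma(x)=\sum_{l\ge0}\Gamma_lx^l,\qquad \Gamma_l=\sum_{|\mu|=l}\ip{\tilde a_\mu}{\tilde b_\mu},\qquad \sum_l|\Gamma_l|\le2^\tau\delta,
\]
where the last bound follows from Cauchy--Schwarz and Parseval. On $[-\frac12,\frac12]$, the terms with $l>\tau$ contribute at most $\delta$. So the polynomial $\sum_{l\le\tau}\Gamma_lx^l$ is bounded there by $2\delta$, and Lemma~\ref{lem:bernstein} gives $|\Gamma_1|\le4\tau\delta$.

The coefficient of $y_{g'}$ in $b(\operatorname{sgn}y)$ is $\sqrt{2/\pi}\,b_{g'}$. Its coefficient in $a(\operatorname{sgn}Uy)$ is $\sqrt{2/\pi}\sum_gU_{gg'}a_g$. Hence $\Gamma_1=\frac2\pi\ip{U}{E_{v,v'}}$. Maximizing over $U$ proves~\eqref{eq:pisier}.

\emph{The pseudorandom signs.} Choose an orthogonal $I\times I$ matrix $V$ with $\|\widehat E\|_*=\ip{V}{\widehat E}$. Let $Y(v)\in\R^{I\times G}$ have entries $\chi_\alpha(v)\one[g(\alpha)=g]$, so that $Y(v)^\top Y(v)=q\,\mathrm{Id}$. Put $T=VY(v')$ and $Z=Y(v)^\top T$. Since $\phi_\alpha=\varsigma_{g(\alpha)}\chi_\alpha$,
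\begin{equation}\label{eq:pairing}
\|\widehat E\|_*=\E_{v,v'}\ip{Z}{E_{v,v'}}\le2\pi\tau\delta\;\E\|Z\|.
\end{equation}

The quantity $\tr(ZZ^\top)^\lambda$ is a polynomial of degree $2\lambda$ in each of the two sign families. To compute its expectation we may therefore treat all signs as independent. Write $Z=\sum_\alpha\chi_\alpha(v)Z_\alpha$, where $Z_\alpha$ has row $\alpha$ of $T$ in row $g(\alpha)$ and is zero elsewhere. Then
\[
\sum_\alpha Z_\alpha^\top Z_\alpha=T^\top T=q\,\mathrm{Id},\qquad
\sum_\alpha Z_\alpha Z_\alpha^\top=\operatorname{diag}(\nu_g),\qquad
\nu_g=\sum_{\alpha:\,g(\alpha)=g}\ \sum_{g'}T_{\alpha g'}^2 .
\]
Each entry $T_{\alpha g'}=\sum_{g(\alpha')=g'}V_{\alpha\alpha'}\chi_{\alpha'}(v')$ is a random signed sum. By Minkowski's inequality and the scalar case of Lemma~\ref{lem:khintchine},
\[
(\E\nu_g^\lambda)^{1/\lambda}\le2\lambda\sum_{g(\alpha)=g}\sum_{\alpha'}V_{\alpha\alpha'}^2=2\lambda q.
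\]
Apply the matrix case of Lemma~\ref{lem:khintchine} for fixed $T$, and then average. This gives $\E\tr(ZZ^\top)^\lambda\le G(2\lambda)^{2\lambda}q^\lambda$. Since $G\le2^\lambda$, we obtain $\E\|Z\|\le2\sqrt2\,\lambda\sqrt q$. Substituting in~\eqref{eq:pairing} and using $4\sqrt2\,\pi<18$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:radial}: radial summaries}

The next identity turns any function of a three-way minimum into a product.

\begin{lemma}[Exact rank one]\label{lem:three}
Let $\vartheta,\zeta$ be smooth and compactly supported on $\R$, and let $\Theta(t_0,t_1,t_2)=\vartheta(t_0)\zeta(t_1-t_0)\zeta(t_2-t_0)$. Let $\Phi$ be Borel and bounded on bounded sets. For all $a_1,a_2\in\R$,
\[
\int_{\R^3}\Phi\bigl(\min\{-t_0,\,a_1-t_1,\,a_2-t_2\}\bigr)\,\partial_0\partial_1\partial_2\Theta(t)\,dt
=\zeta(a_1)\zeta(a_2)\int_\R\Phi(-x)\vartheta'(x)\,dx.
\]
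\end{lemma}

\begin{proof}
Let $\mu$ be the signed measure with density $\partial_0\partial_1\partial_2\Theta$. The set $\{\max\{t_0,t_1-a_1,t_2-a_2\}\le x\}$ is an orthant, and its $\mu$-measure is
\[
\Theta(x,x+a_1,x+a_2)=\vartheta(x)\zeta(a_1)\zeta(a_2).
\]
So the image of $\mu$ under this maximum has density $\vartheta'(x)\zeta(a_1)\zeta(a_2)$. Integrate $\Phi(-x)$ against it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Suppose that the summary has size at most $|X|/2$. The last summand of $\R^d$ has dimension $|X|+1$, so we may choose $e$ in it orthogonal to every $y_s$. The data points are orthogonal to $e$ as well. Take $b$ and $S$ from Lemma~\ref{lem:local}, so that $|S|\le M/2$. Let $0\in\calU$ be the all-zero element, and consider the admissible sets
\[
C=C_b(0,t_0)\cup C_b(\omega,t_1)\cup C_b(\omega',t_2),\qquad t_0,t_1,t_2\in[-2L,2L].
\]
For $s\in S$ put $a_s(\omega)=\bigl(d^2(y_s,C_b(\omega,0))-d^2(y_s,C_b(0,0))\bigr)/\gamma_0$. By~\eqref{eq:shift},
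\[
\tilde h_s(f_s(C))=\Phi_s\bigl(\min\{-t_0,\,a_s(\omega)-t_1,\,a_s(\omega')-t_2\}\bigr).
\]
Here $\Phi_s(x)=\tilde h_s\bigl((d^2(y_s,C_b(0,0))+\gamma_0x)_+^{1/2}\bigr)$ does not depend on $\omega$ or $\omega'$. By~\eqref{eq:cost} and $\ell_\alpha(0)=0$, the cost of $p_{b,\alpha}$ has the same form, with $\ell_\alpha$ in place of $a_s$ and $\Psi_0$ in place of $\Phi_s$.

Fix a smooth $\vartheta\ge0$ supported in $[0,1]$ with integral $1$. Fix a smooth $\zeta_0$ supported in $[-\frac12,\frac12]$ with $\zeta_0(0)=1$, and let $\zeta(x)=\sum_{l=0}^{L+1}(-1)^l\zeta_0(x-l)$. Then $\zeta(\ell_\alpha(\omega))=\phi_\alpha(\omega)$. The function $\Theta$ is supported in $[0,1]\times[-2L,2L]^2$ and its third derivatives are $O(1)$. Hence $\int|\partial_0\partial_1\partial_2\Theta|=O(L^2)$. Integration by parts gives
\[
\gamma':=\int\Psi_0(-x)\vartheta'(x)\,dx=\int\Psi_0'(-x)\vartheta(x)\,dx\asymp\gamma.
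\]

Integrate the error in~\eqref{eq:local} against $\partial_0\partial_1\partial_2\Theta$ and divide by $\gamma'$. The constant $c$ integrates to zero. By Lemma~\ref{lem:three}, there are real numbers $w_s$ such that the kernel
\[
E(\omega,\omega')=\sum_{\alpha\in I}\phi_\alpha(\omega)\phi_\alpha(\omega')-\sum_{s\in S}w_s\,\zeta(a_s(\omega))\,\zeta(a_s(\omega'))
\]
satisfies $|E|=O(L^2\delta_3)\le\delta:=M/(\lambda^7\sqrt q)$. Its rank is at most $2M\le2^\lambda$, so $\|E\|_\fac\le2^\lambda\delta$ by Lemma~\ref{lem:fac}(i). Lemma~\ref{lem:nuclear} now gives $\|\widehat E\|_*\le18M/\lambda^5<M/2$.

On the other hand, $\widehat E$ is the identity minus a matrix of rank at most $M/2$. It fixes a subspace of dimension at least $M/2$ pointwise, so $\|\widehat E\|_*\ge M/2$. This is a contradiction.
\end{proof}

\subsection{A test functional}

In this subsection $r$ is even. For $H:\Xi^r\to\R$ define
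\[
\overline H(\omega_1,\dots,\omega_r)=\sum_{t_1,\dots,t_r=0}^L(-1)^{t_1+\dots+t_r}H\bigl((\omega_1,t_1),\dots,(\omega_r,t_r)\bigr),
\]
and define $\overline w$ in the same way for $w:\Xi\to\R$. Write $\phi=(\phi_\alpha)_\alpha$ and $\Pi w=\E[\overline w(\omega)\phi(\omega)]\in\R^I$. The map $\Pi$ sends constants to zero. By the inequalities of Bessel and Cauchy--Schwarz,
\begin{equation}\label{eq:bessel}
\|\Pi w\|_2^2\le J^2\,\E w^2,\qquad \E\overline H^2\le J^{2r}\,\E H^2 .
\end{equation}
For an orthogonal projection $Q$ on $\R^I$, put $\psi_\alpha(\omega)=(Q\phi(\omega))_\alpha$ and
\[
\calL_Q(H)=\sum_{\alpha\in I}\E\Bigl[\overline H(\omega_1,\dots,\omega_r)\prod_{i=1}^r\psi_\alpha(\omega_i)\Bigr].
\]
Since the $\omega_i$ are independent, this linear functional has two properties:
\begin{gather}
\calL_Q(w^{\otimes r})=\|Q\Pi w\|_r^r\ge0;\label{eq:power}\\
\calL_Q\bigl(w(\xi_i)\cdot H'\bigr)=0\quad\text{if $Q\Pi w=0$ and $H'$ does not depend on $\xi_i$.}\label{eq:slice}
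\end{gather}
In particular, it vanishes on constants.

\begin{lemma}[Every large projection detects the summary]\label{lem:test}
Let $H$ be a local summary of size at most $M$, with $|h_s(f_s(\xi))|\le2^{O(\lambda)}$ for all $s$ and $\xi$. Then $\calL_Q(H)\ge\frac12\,4^{-r}M$ for every orthogonal projection $Q$ of rank at least $M/2$.
\end{lemma}

\begin{proof}
\emph{The true cost.} Let $w_{\alpha,\theta}(\omega,t)=\one[\Psi(\ell_\alpha(\omega)-t)>\theta]$, so that $K=\sum_\alpha\int_0^\Lambda w_{\alpha,\theta}^{\otimes r}\,d\theta$. For $\theta$ in the unit interval $[\Psi(0),\Psi(1))$ we have $w_{\alpha,\theta}=\one[\ell_\alpha>t]$. Consequently
\[
\overline w_{\alpha,\theta}=\sum_{t=0}^{\ell_\alpha-1}(-1)^t=\frac{1-\phi_\alpha}2,
\]
and $\Pi w_{\alpha,\theta}$ is $-\frac12$ times the $\alpha$-th basis vector. All other $\theta$ contribute nonnegatively, by~\eqref{eq:power}. By convexity,
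\[
\calL_Q(K)\ge2^{-r}\sum_\alpha Q_{\alpha\alpha}^r\ge2^{-r}M(\tr Q/M)^r\ge4^{-r}M.
\]

\emph{The error.} Let $E=H-K$, so that $|E|\le\delta_r$. The constant term of $H$ has absolute value at most $2^{O(\lambda)}$, because $H$ is close to $K$. Fix $\xi_3,\dots,\xi_r$. As a kernel in $(\xi_1,\xi_2)$, the function $E$ is then a sum of at most $2M+1$ kernels of the form in Lemma~\ref{lem:fac}(ii), each bounded by $2^{O(\lambda)}$. We have $\log|\Xi|\le G+2L$ and $\delta_r\ge\lambda^{-4r}$. Hence its factorization norm is at most $2^\tau\delta_r$ with $\tau=O(\lambda)$.

Now fix $\omega_3,\dots,\omega_r$, and let $E'$ be $\overline E$ as a kernel in $(\omega_1,\omega_2)$. By the triangle inequality, $|E'|\le J^r\delta_r$ and $\|E'\|_\fac\le2^\tau J^r\delta_r$. In the definition of $\calL_Q(E)$, the average over $\omega_1,\omega_2$ equals $\ip{Q\Delta Q}{\widehat{E'}}$, where $\Delta$ is diagonal with entries $\prod_{i\ge3}\psi_\alpha(\omega_i)$. The rows of $Q$ have norm at most $1$ and the $\phi_\alpha$ are $2\lambda$-wise independent. So the scalar case of Lemma~\ref{lem:khintchine} gives
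\[
\E\max_\alpha|\psi_\alpha|\le M^{1/(2\lambda)}\sqrt{2\lambda}\le2\sqrt\lambda,
\qquad\text{and hence}\qquad \E\|\Delta\|\le(2\sqrt\lambda)^{r-2}.
\]
By Lemma~\ref{lem:nuclear},
\[
|\calL_Q(E)|\le(2\sqrt\lambda)^{r-2}\cdot18\lambda\tau\sqrt q\,J^r\delta_r
=O(\lambda^{5r/2+1-4r})\,M=O(\lambda^{-r})\,M .
\]
This is at most $\frac12\,4^{-r}M$ for large $\lambda$.
\end{proof}

To prove parts (i) and (ii) of Proposition~\ref{prop:local}, we may assume $N'\le M$. We find a projection $Q$ for which $\calL_Q(H)$ is small and whose kernel is spanned by few vectors per item. By Lemma~\ref{lem:test}, this kernel must have dimension greater than $M/2$.

\subsection{Proof of Proposition~\ref{prop:local}(i): monotone summaries}

Here $r=2$. A nondecreasing $h_s$ commutes with the minimum, so we may replace $f_s$ by $h_s\circ f_s$ and take $h_s$ to be the identity. By adjusting the constant term we may also assume $\min_\xi f_s(\xi)=0$. For all $\xi,\xi'$,
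\begin{equation}\label{eq:l1}
\sum_s|f_s(\xi)-f_s(\xi')|=H(\xi,\xi)+H(\xi',\xi')-2H(\xi,\xi')\le\Lambda M+4\delta_2\le2\Lambda M.
\end{equation}
In particular $0\le f_s\le2\Lambda M$, so Lemma~\ref{lem:test} applies.

For $0\le\theta\le2\Lambda M$ let $w_{s,\theta}=\one[f_s>\theta]$ and $\mu_{s,\theta}=\min\{\E w_{s,\theta},1-\E w_{s,\theta}\}$. For independent $\xi,\xi'$ we have $\mu_{s,\theta}\le\E|w_{s,\theta}(\xi)-w_{s,\theta}(\xi')|$. Thus~\eqref{eq:l1} gives
\begin{equation}\label{eq:mass}
\sum_s\int_0^{2\Lambda M}\mu_{s,\theta}\,d\theta\le2\Lambda M.
\end{equation}

Put $\kappa=1/(256J^2\Lambda)$. For each $s$, classify the thresholds $\theta$ with $\mu_{s,\theta}\ge\kappa/M$ by two data: whether $\E w_{s,\theta}\le\frac12$, and the integer $\lfloor\log_{1+\kappa}(1/\mu_{s,\theta})\rfloor$. There are $O(\kappa^{-1}\log(M/\kappa))=O(\lambda^7)$ classes. Choose one indicator $w_{s,\theta}$ from each class. Let $Q$ be the projection whose kernel is spanned by the images under $\Pi$ of all chosen indicators.

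The level sets of $f_s$ are nested. Hence $w_{s,\theta}$ differs from the indicator chosen in its class with probability at most $\kappa\mu_{s,\theta}$. If $\mu_{s,\theta}<\kappa/M$, it differs from a constant with probability less than $\kappa/M$. In both cases~\eqref{eq:bessel} gives
\[
\|Q\Pi w_{s,\theta}\|_2^2\le J^2\kappa\,(\mu_{s,\theta}+1/M).
\]
We have $H=c+\sum_s\int_0^{2\Lambda M}w_{s,\theta}^{\otimes2}\,d\theta$. By~\eqref{eq:power}, \eqref{eq:mass} and $N'\le M$,
\[
\calL_Q(H)\le J^2\kappa\,(2\Lambda M+2\Lambda N')\le M/64<M/32.
\]
By Lemma~\ref{lem:test}, the kernel of $Q$ has dimension greater than $M/2$. Therefore $N'\cdot O(\lambda^7)>M/2$. \qed

\subsection{Proof of Proposition~\ref{prop:local}(ii): bounded summaries}

Put $\rho=\bigl\lceil(4^{r+1}J^rMW_0)^{2/(r-1)}\bigr\rceil$. For each $s$, apply Lemma~\ref{lem:bins} to the random variable $f_s(\xi)$. This divides the line into at most $2\rho$ intervals, called bins. Each bin is a single point or has probability at most $1/\rho$. Let $w_{s,j}(\xi)$ indicate that $f_s(\xi)$ lies in bin $j$. Let $Q$ be the projection whose kernel is spanned by all the vectors $\Pi w_{s,j}$.

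Split the term of item $s$ into the pieces
\[
h_s\Bigl(\min_if_s(\xi_i)\Bigr)\prod_{i=1}^rw_{s,j_i}(\xi_i),
\]
indexed by tuples of bins $(j_1,\dots,j_r)$. If the bins are not all equal, choose $i$ in a highest one. On this piece $f_s(\xi_i)$ can be dropped from the minimum, so $\calL_Q$ vanishes on it by~\eqref{eq:slice}. If all the bins equal the same single point, the minimum is constant and~\eqref{eq:slice} applies again.

Let $H_s$ be the sum of the remaining pieces. It is supported on the event that all $r$ values fall in one bin of probability at most $1/\rho$. This event has probability at most $\rho^{1-r}$, so $\E H_s^2\le W_0^2\rho^{1-r}$. Also $\E\psi_\alpha^2=Q_{\alpha\alpha}\le1$. By Cauchy--Schwarz and~\eqref{eq:bessel},
\[
|\calL_Q(H)|\le\sum_s|\calL_Q(H_s)|\le N'MJ^rW_0\,\rho^{(1-r)/2}\le4^{-r-1}M.
\]
Lemma~\ref{lem:test} now forces $2\rho N'>M/2$. The claim follows because $\rho=O\bigl(\lambda^8(MW_0)^{2/(r-1)}\bigr)$. \qed

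\subsection{Proof of Proposition~\ref{prop:local}(iii): arbitrary summaries}

We use only the arguments $\xi=((\sigma,0),0)$, which we identify with $\sigma\in\{0,1\}^G$. For these, $K(\sigma,\sigma')=M\Psi(0)+q\ip{\sigma}{\sigma'}$. This function has range of length $M>2\delta_2$, so $N'\ge1$. Suppose that $N'\le G/\lambda^2$. In particular $G\ge\lambda^2$.

Apply Lemma~\ref{lem:bins} with $\rho=4N'$ to each $f_s(\sigma)$. The tuple of bins divides the cube into at most $(8N')^{N'}\le2^{G/\lambda}$ cells. Draw two independent uniform points. With probability at least $\frac34$, no item puts them in a common bin other than a single point. Each of them lies in a cell of density at least $2^{-G/\lambda-2}$ with probability at least $\frac34$. So there are cells $\mathcal A,\mathcal A'$ for which all three events hold.

On $\mathcal A\times\mathcal A'$, the term of each item depends on at most one of the two arguments. Hence, for $\sigma_0,\sigma_1\in\mathcal A$ and $\sigma_0',\sigma_1'\in\mathcal A'$, the sum $\sum_{i,j}(-1)^{i+j}H(\sigma_i,\sigma_j')$ vanishes. Comparing with $K$ gives
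\begin{equation}\label{eq:rectangle}
q\,\ip{\sigma_0-\sigma_1}{\sigma_0'-\sigma_1'}\le4\delta_2<M/2 .
\end{equation}

By Lemma~\ref{lem:cube}, a uniform point has expected Hamming distance at most $G/\sqrt\lambda$ from each of the two cells. So there is a point $\sigma$, with complement $\bar\sigma$, for which the four distances from $\sigma,\bar\sigma$ to $\mathcal A,\mathcal A'$ sum to at most $4G/\sqrt\lambda$. Take $\sigma_0,\sigma_0'$ nearest to $\sigma$, and $\sigma_1,\sigma_1'$ nearest to $\bar\sigma$. All but $4G/\sqrt\lambda$ coordinates contribute $1$ to the inner product in~\eqref{eq:rectangle}, and the others contribute at least $-1$. The left side is therefore at least $M(1-8/\sqrt\lambda)\ge M/2$, a contradiction. \qed

\section{Lower bound in doubling metrics}\label{sec:dbl}

Lemma~\ref{lem:local} and Proposition~\ref{prop:local} use only properties P1--P4. To prove Theorem~\ref{thm:dbl}, we realize these properties in the metric of~\cite{HHLX26}, with its sign family replaced by ours. Choose $r$ as in cases (a) and (c) of Theorem~\ref{thm:euc}, respectively, and set
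\[
\lambda=\lceil C_0\log(2kD/\eps)\rceil,\qquad\eps_1=\eps\lambda^{4r+3}.
\]
For large $C_1$, the hypothesis gives $\eps_1\le1$ and $D\ge\lambda^3$.

\subsection{Construction of the ambient metric}

Let $B=1$ if $z<2$, and $B=\max\{1,\lfloor\min\{k/(r+1),\eps_1^{-z}\}\rfloor\}$ otherwise. Put
\[
R=4B^{1/z},\qquad n=\lfloor D/2\rfloor,\qquad
m'=\max\Bigl\{1,\Bigl\lfloor\frac{k}{(r+1)B}\Bigr\rfloor\Bigr\},\qquad m=Bm',\qquad
q=\lfloor\eps_1^{-2}B^{-2/z}\rfloor\ge1.
\]
We use the levels of Section~\ref{sec:dataset} with $G=mn$. Since $M\le kD\eps^{-2}$, we have $2^\lambda\ge2M$. If $g(\alpha)=(i,j)$, we call $i$ the \emph{label} of $\alpha$.

There are $B$ copies $P_b=\{p_{b,\alpha}:\alpha\in I\}$, and $X$ is their union. In each copy, divide the $m$ labels into $m'$ \emph{components} of $B$ labels. A component contains the data points with its labels and one anchor. For each of its labels $i$, it also contains a candidate center $c_{b,i,\sigma_i,v,t}$ for every $\sigma_i=(\sigma_{ij})_j\in\{0,1\}^n$, $v\in\{0,1\}^L$ and $t\in\{0,\dots,L\}$. Distances inside a component are as follows.
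\begin{itemize}
\item Distinct data points are at distance $2$, and so are distinct candidates.
\item The anchor is at distance $1$ from the data points and $R$ from the candidates.
\item The distance from $p_{b,\alpha}$ to $c_{b,i,\sigma_i,v,t}$ is $R-1$ if $g(\alpha)=(i,j)$ for some $j$ and $\sigma_{ij}+\ip{x_\alpha}{v}\le t$. Otherwise it is $R+1$.
\end{itemize}
Number all components consecutively. Points in components $a\ne a'$ are at distance $10R|a-a'|$.

\paragraph{The metric and its dimension.}
A triangle inside a component is of one of three kinds. It has all sides in $[1,2]$, or sides $(1,R,R\pm1)$, or one side equal to $2$ and two sides in $[R-1,R+1]$. Each kind satisfies the triangle inequality. Components have diameter at most $R+1$, so triangles that meet several components satisfy it too.

A component has at most $M+1+B2^{n+L}J\le2^{n+O(\lambda^2)}\le2^D$ points. A ball of radius less than $10R$ lies in one component, so it is covered by $2^D$ singletons. A ball of radius $10Rx$ with $x\ge1$ meets at most $2\lfloor x\rfloor+1$ consecutive components. A ball of half that radius covers every component within $\lfloor x/2\rfloor$ positions of its center, so three such balls suffice. The doubling dimension is therefore at most $D$.

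\subsection{Query center sets and the size bound}

Let $A_b$ be the set of $m'$ anchors of copy $b$. For $\omega=(\sigma,v)$ let $C_b(\omega,t)=\{c_{b,i,\sigma_i,v,t}:i\in[m]\}$. Then
\[
d(p_{b,\alpha},C_b(\omega,t))=R-1+2\cdot\one[\ell_\alpha(\omega)>t].
\]
So P1 holds with $\Psi(x)=\one[x\ge1]$ and $\gamma=(R+1)^z-(R-1)^z\asymp R^{z-1}$.

Let $C$ be a union of $r$ probe sets of copy $b$. Property P2 is immediate from the distances. If $B=1$, then $|C|\le rm'\le k$. If $B\ge2$, then $|A\cup C|\le(r+1)Bm'\le k$. This is P3. Since $B\le R^z$ and $\eps R\sqrt q\le4\lambda^{-4r-3}$,
\[
2\eps\,\cost_z(X,A_{-b}\cup C)\le2\eps M\bigl((R+1)^z+B\bigr)=O(\eps R\gamma M)\le\gamma\delta_r.
\]
This is P4.

As in Section~\ref{sec:params}, an $\eps$-summary of size $N$ now yields a local summary of size at most $N/B$. Since $m\asymp k$,
\[
BM=Bmnq\asymp kD\eps_1^{-2}B^{1-2/z}=\widetilde\Omega(\ND).
\]
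Proposition~\ref{prop:local}(i) proves part (a). For part (b), take $W_0=(kD/\eps)^\beta M/\eps$, so that $MW_0\le(kD/\eps)^{\beta+5}\le\ND^{\beta+5}$. Proposition~\ref{prop:local}(ii) gives $N=\widetilde\Omega(\ND^{1-\eta/2})=\Omega(\ND^{1-\eta})$. This proves Theorem~\ref{thm:dbl}. \qed

\appendix
\section{Auxiliary results}

We collect the standard facts used in Section~\ref{sec:local}.

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
A real polynomial $p$ of degree at most $\tau$ satisfies $|p'(0)|\le2\tau\max_{|x|\le1/2}|p(x)|$.
\end{lemma}

\begin{lemma}[Matrix Khintchine inequality~\cite{Lus86,MJC14}]\label{lem:khintchine}
Let $Z_\alpha$ be real matrices of the same shape, let $\chi_\alpha$ be independent uniform signs, and put $Z=\sum_\alpha\chi_\alpha Z_\alpha$. For every integer $\lambda\ge1$,
\[
\E\tr(ZZ^\top)^\lambda\le\frac{(2\lambda)^\lambda}{2}\Bigl[\tr\Bigl(\sum_\alpha Z_\alpha Z_\alpha^\top\Bigr)^\lambda+\tr\Bigl(\sum_\alpha Z_\alpha^\top Z_\alpha\Bigr)^\lambda\Bigr].
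\]
For scalars this reads $\E Z^{2\lambda}\le(2\lambda\sum_\alpha Z_\alpha^2)^\lambda$.
\end{lemma}

For symmetric matrices, the inequality in~\cite{MJC14} is $\E\tr(\sum\chi_\alpha S_\alpha)^{2\lambda}\le(2\lambda-1)^\lambda\tr(\sum S_\alpha^2)^\lambda$. The form above follows by taking $S_\alpha=\bigl(\begin{smallmatrix}0&Z_\alpha\\Z_\alpha^\top&0\end{smallmatrix}\bigr)$.

\begin{lemma}[Factorization bounds]\label{lem:fac}
Let $E$ be a kernel on $\mathcal Y\times\mathcal Y$, where $\mathcal Y$ is finite, and suppose $|E|\le\delta$.
\begin{enumerate}
\item[(i)] We have $\|E\|_\fac\le\operatorname{rank}(E)\,\delta$.
\item[(ii)] If $E(y,y')=h(\min\{f(y),f(y')\})$, then $\|E\|_\fac\le(2\lceil\log|\mathcal Y|\rceil+1)\,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among the rows of $E$, choose a basis of the row space that spans the largest volume. By Cramer's rule, every row is a combination of the chosen rows with coefficients in $[-1,1]$. This factors $E$ through vectors of norms at most $\sqrt{\operatorname{rank}E}$ and $\delta\sqrt{\operatorname{rank}E}$.

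(ii) Encode the values of $f$ in increasing order by binary strings of length $\lceil\log|\mathcal Y|\rceil$. We have
\[
h(\min\{a,b\})=h(a)\one[a=b]+h(a)\one[a<b]+h(b)\one[b<a].
\]
The kernel $\one[a=b]$ is an inner product of standard basis vectors. The kernel $\one[a<b]$ is the sum, over bit positions $j$, of $(1-a_j)\,b_j\,\one[a_{<j}=b_{<j}]$, and each summand has norm at most $1$. Finally $|h(f(y))|=|E(y,y)|\le\delta$, so multiplying by $h(a)$ or $h(b)$ costs a factor of at most $\delta$.
\end{proof}

\begin{lemma}[Quantile bins]\label{lem:bins}
Let $Y$ be a real random variable with finitely many values, and let $\rho\ge1$ be an integer. Then $\R$ can be divided into at most $2\rho$ intervals, each of which is a single point or contains $Y$ with probability at most $1/\rho$.
\end{lemma}

\begin{proof}
Take the points $\min\{\theta:\Pr[Y\le\theta]\ge j/\rho\}$ for $1\le j<\rho$, together with the open intervals that make up their complement.
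\end{proof}

\begin{lemma}[Distance to a dense set]\label{lem:cube}
If $\mathcal A\subseteq\{0,1\}^G$ has density $\mu>0$, then the expected Hamming distance from a uniform point to $\mathcal A$ is at most $\sqrt{G\ln(1/\mu)/2}$.
\end{lemma}

\begin{proof}
Let $x$ be the expected distance. Changing one coordinate changes the distance by at most $1$, and the distance is zero with probability $\mu$. McDiarmid's bounded-differences inequality gives $\mu\le\exp(-2x^2/G)$.
\end{proof}

\end{document}
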